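\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{conje}[propo]{Conjecture}
\theoremstyle{definition}
\newtheorem{defin}[propo]{Definition}
\theoremstyle{remark}
\newtheorem{remar}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\RF}{\mathcal{RF}}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\ms}[1]{\{\!\{#1\}\!\}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}\ }

\title[Non recursive freeness by degeneration]
{Non recursive freeness by degeneration:\\ the examples with 13 and 15 hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

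\begin{document}

\begin{abstract}
Cuntz found two intersection lattices, with $13$ and $15$ hyperplanes, whose moduli spaces are curves on which almost every arrangement is free but not recursively free. We prove this by one short argument for both lattices. It requires no computer and no enumeration of the hyperplanes that might be added.
\end{abstract}

\maketitle

\section{Introduction}

Consider an arrangement $\Ac$ of hyperplanes in $\CC^3$, with module of derivations $D(\Ac)$ and intersection lattice $L(\Ac)$. Terao asked whether $L(\Ac)$ decides the freeness of $D(\Ac)$. It does when $\Ac$ is inductively free. It also does when $\Ac$ is \emph{rigid}, which means that the moduli space $\Vc_\CC(L(\Ac))$ is a finite set of Galois conjugate points. A positive answer would therefore follow from:

\begin{conje}[Yoshinaga, \cite{Y14}]\label{yconj}
Every free arrangement is inductively free or rigid.
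\end{conje}

The first free arrangements in characteristic zero which are not even recursively free are due to Cuntz and Hoge \cite{CH}. Cuntz then discovered smaller ones which move in families. The purpose of this note is a simpler proof of his result.

\begin{theor}[Cuntz, \cite{C}]\label{main}
There are lattices $L$ and $L'$, of arrangements with $13$ and $15$ hyperplanes in $\CC^3$ respectively, such that $\Vc_\CC(L)$ and $\Vc_\CC(L')$ have dimension one. All points of these two spaces are free arrangements, with exponents $\ms{1,6,6}$ and $\ms{1,7,7}$ respectively, and at most finitely many are recursively free.
\end{theor}

\begin{corol}
Conjecture \ref{yconj} is false.
\end{corol}

The proof in \cite{C} rests on machine computations. The smaller example was found independently by Abe, Kawanoue, and Nozawa \cite{AKN}. The joint paper \cite{ACKN} treats that example by hand, but still uses computer programs for the larger one.

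The difficulty is to show that no hyperplane can be added without losing freeness, since every line joining two intersection points is a candidate. We use an observation recorded in \cite{C}: the two families have degenerate members with exponents $\ms{1,5,7}$ and $\ms{1,5,9}$. A line which could be added to the general member would degenerate to a new invariant line of the derivation of degree $5$. But this derivation has at most $15$ invariant lines. This leaves no room in the larger example. It leaves none in the smaller one either, because there the new lines come in threes. The lattices and the freeness of all members are obtained together from Yoshinaga's criterion. The calculation behind this is one coefficient of a quartic for $L$, and one $2\times2$ determinant for $L'$.

Several ingredients have earlier sources. The bound on invariant lines is classical, see \cite{AGL,P}, and it has recently been applied to Terao's question in \cite{AS,MSS}. The first step of Lemma \ref{fifteen} is the divisibility argument from Terao's addition theorem \cite[Ch.~4]{OT}; compare also Abe's theorem on the lines outside a free arrangement \cite{A}. Roulleau \cite{R} studied the $15$ lines joining six points with six triple points, and their relation to the icosahedral arrangement. To my knowledge, the use of the degenerate members to exclude additions is new. No statement from \cite{C,AKN,ACKN} is used in the proof.

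\section{Preliminaries}

Our general reference is \cite{OT}. We regard a central arrangement $\Ac$ in $\CC^3$ as a set of lines in $\PP^2$ and write $\alpha_H$ for a linear form defining the line $H$. A line $H$ is \emph{invariant} under a derivation $\theta$ of $S=\CC[x,y,z]$ if $\alpha_H$ divides $\theta(\alpha_H)$. The derivations leaving all lines of $\Ac$ invariant form the $S$-module $D(\Ac)$, which contains $\theta_E=x\partial_x+y\partial_y+z\partial_z$. If this module is free, then $\Ac$ is called \emph{free}, and $\exp\Ac$ is the multiset of polynomial degrees of a homogeneous basis. By Saito's criterion \cite[Thm.~4.23]{OT}, three $S$-independent homogeneous elements of $D(\Ac)$ form a basis if their degrees add up to $|\Ac|$.

For an intersection point $P$, let $\Ac_P$ be the set of lines of $\Ac$ through $P$, and let $m_P=|\Ac_P|$. For any line $H$, let $n(H)$ be the number of points in which $H$ meets the lines of $\Ac\setminus\{H\}$. The \emph{weight} of a line $H\notin\Ac$ is
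\[ w(H)=|\Ac|-n(H)=\sum_{P\in H}(m_P-1), \]
where the sum runs over the intersection points of $\Ac$ on $H$.

A \emph{triple} $(\Bc,\Bc',\Bc'')$ consists of an arrangement $\Bc$, the deletion $\Bc'=\Bc\setminus\{H\}$ of some $H\in\Bc$, and the restriction $\Bc''$ of $\Bc$ to $H$. In dimension three, with $|\Bc|\ge2$, the restriction is free with exponents $\ms{1,n(H)-1}$.

\begin{theor}[Addition-Deletion, {\cite[Thm.~4.51]{OT}}]\label{adddel}
If two members of a triple $(\Bc,\Bc',\Bc'')$ in $\CC^3$ are free with the exponents at the corresponding places of the list $\ms{a,b,c}$, $\ms{a,b,c-1}$, $\ms{a,b}$, then so is the third.
\end{theor}

\begin{defin}[{\cite[Def.~4.53, 4.60]{OT}}]
The \emph{recursively free} arrangements form the smallest class $\RF$ which contains the empty arrangements and obeys two rules for triples with $\Bc''\in\RF$:
\begin{enumerate}
\item if $\Bc'\in\RF$ and $\exp\Bc''\subset\exp\Bc'$, then $\Bc\in\RF$;
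\item if $\Bc\in\RF$ and $\exp\Bc''\subset\exp\Bc$, then $\Bc'\in\RF$.
\end{enumerate}
The first rule alone yields the subclass of \emph{inductively free} arrangements.
\end{defin}

\begin{lemma}\label{stuck}
Let $\Ac$ be free with exponents $\ms{1,e,e}$, where $e\ge6$. If $n(H)\le e$ for all $H\in\Ac$ and $w(H)\le5$ for all $H\notin\Ac$, then $\Ac\notin\RF$.
\end{lemma}
\begin{proof}
If one of the two rules produces $\Ac$ by adding or deleting $H$, then $\ms{1,n(H)-1}\subset\exp\Ac$ by Theorem \ref{adddel}. So $n(H)=e+1$. Hence $H\notin\Ac$ and $w(H)=(2e+1)-(e+1)=e>5$, a contradiction.
\end{proof}

Suppose that the line $z=0$ belongs to $\Ac$, and let $\beta_P(x,y)$ be a linear form defining the intersection point $P$ on this line. The module of the \emph{Ziegler restriction} is
\[ M(\Ac)=\{\delta\in\operatorname{Der}\CC[x,y] \;:\; \beta_P^{\,m_P-1}\text{ divides }\delta(\beta_P)\text{ for all these }P\}. \]
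It is free of rank two, and the degrees $d_1\le d_2$ of a homogeneous basis satisfy $d_1+d_2=|\Ac|-1$, see \cite{Z}.

\begin{theor}[Yoshinaga, {\cite[Thm.~3.2, Cor.~3.3]{Y05}}]\label{yosh}
Summing over all intersection points of $\Ac$, one has
\[ d_1d_2\le \sum_P(m_P-1)-(|\Ac|-1). \]
If equality holds, then $\Ac$ is free with exponents $\ms{1,d_1,d_2}$.
\end{theor}

\section{Intersection lattices and moduli spaces}

We describe a lattice $L$ of rank three by a set of $N$ labels and a system of \emph{blocks}. These are sets of at least two labels, such that any two labels lie in exactly one block. It suffices to list the blocks with more than two elements. An arrangement of $N$ distinct labelled lines \emph{realizes} $L$ if the blocks are exactly the sets $\Ac_P$. The \emph{moduli space} $\Vc_\CC(L)$ is the space of realizations modulo $\PGL_3(\CC)$ and relabelling. Put
\[ b(L)=\sum_{B\text{ a block}}(|B|-1)-(N-1). \]
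A \emph{triangle} is a set of three labels whose three pairs are blocks. To \emph{contract} it is to replace these pairs by one block of size three. This lowers $b(L)$ by one.

Our first lemma spares us from checking that lines are \emph{not} concurrent.

\begin{lemma}\label{squeeze}
Let $\Ac$ consist of $N$ distinct labelled lines, among them $z=0$, such that the lines of each block of $L$ are concurrent. If $d_1d_2\ge b(L)$, then $\Ac$ realizes $L$ and is free with exponents $\ms{1,d_1,d_2}$, and $d_1d_2=b(L)$.
\end{lemma}
\begin{proof}
Each block lies in exactly one $\Ac_P$. Fix $P$ and $K\in\Ac_P$. The sets $B\setminus\{K\}$, for the blocks with $K\in B\subseteq\Ac_P$, partition $\Ac_P\setminus\{K\}$. If there are at least two of them, then two lines from different parts lie in a further block inside $\Ac_P$. Thus $m_P-1\le\sum_{B\subseteq\Ac_P}(|B|-1)$, with equality only if $\Ac_P$ is a block. By Theorem \ref{yosh},
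\[ d_1d_2\le\sum_P(m_P-1)-(N-1)\le b(L)\le d_1d_2, \]
so equality holds throughout.
\end{proof}

The next lemma deals with the degenerate members.

\begin{lemma}\label{fifteen}
Let $\Ac$ be free with exponents $\ms{1,5,f}$, where $f\ge5$, and let all $m_P\le5$. Then at most $15-|\Ac|$ lines $H\notin\Ac$ have $w(H)>5$.
\end{lemma}
\begin{proof}
Choose a basis $\theta_E,\theta,\eta$ of $D(\Ac)$ of degrees $1,5,f$. We show that lines of weight greater than $5$ are invariant under $\theta$, and that $\theta$ has at most $15$ invariant lines.

Let $P$ be an intersection point on $H\notin\Ac$. Take coordinates with $P=(0:0:1)$ and $\alpha_H=y$. Each line of $\Ac_P$ has an equation $\alpha=x+cy$, and $\alpha$ divides $y\theta(\alpha)-\alpha\theta(y)=y\theta(x)-x\theta(y)$. So does the product of these $m_P$ forms. Setting $y=0$, we see that $\theta(\alpha_H)|_H$ vanishes at $P$ to order at least $m_P-1$. This binary form has degree $5$. Hence it is zero if $w(H)>5$, and then $H$ is invariant.

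If $H\notin\Ac$ is any invariant line, then $\theta_E,\theta,\alpha_H\eta$ is a basis of $D(\Ac\cup\{H\})$ by Saito's criterion. Theorem \ref{adddel} gives $n(H)=6$, so $w(H)=f>4$, and $H$ joins two intersection points of $\Ac$. Thus $\theta$ has only finitely many invariant lines.

For every invariant line, $\alpha_H$ divides $\theta(\alpha_H)$ and $\theta^2(\alpha_H)$. It therefore divides the form
\[ W=\det\begin{pmatrix}x&y&z\\ \theta(x)&\theta(y)&\theta(z)\\ \theta^2(x)&\theta^2(y)&\theta^2(z)\end{pmatrix} \]
of degree $1+5+9=15$. It remains to see that $W\ne0$. Let $\gamma$ be a local integral curve of $\theta$ in $\CC^3$, through any point at which $\theta_E$ and $\theta$ are independent. If $W=0$, then $\gamma''$ is a combination of $\gamma$ and $\gamma'$, so $(\gamma\times\gamma')'$ is a multiple of $\gamma\times\gamma'$, and the plane $H$ spanned by $\gamma$ and $\gamma'$ is constant. The form $\theta(\alpha_H)$ vanishes along $\gamma$, which is not constant in $\PP^2$, so $H$ is invariant. Finitely many lines would then cover a dense open subset of $\PP^2$, which is absurd.
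\end{proof}

Finally we pass from a degenerate member to the general one.

\begin{propo}\label{deform}
Let $L$ have blocks of size at most $5$, and let $L_0$ arise from $L$ by contracting pairwise disjoint triangles. Let $\Ac_t$ be given by $N$ linear forms with coefficients in $\ZZ[t]$. Assume that $\Ac_t$ realizes $L$ for all $t$ in a set $T\subseteq\CC$, and that $\Ac_{t_0}$ realizes $L_0$. If all lines outside $\Ac_{t_0}$ have weight at most $5$, then the same is true for $\Ac_t$, for all $t\in T$ except finitely many algebraic numbers.
\end{propo}
\begin{proof}
For each block $B$ of $L$, let $P_B\in\ZZ[t]^3$ be the cross product of two of its forms. On $T\cup\{t_0\}$ this vector represents the common point of the lines of $B$. Remove from $T$ the roots of all those polynomials $\det(P_B,P_{B'},P_{B''})$ which are not identically zero.

Take a remaining $t$ and a line $H\notin\Ac_t$. Let $\Sigma$ be the set of blocks with $P_B(t)\in H$. These blocks are pairwise disjoint, and $H$ has weight $w=\sum_{B\in\Sigma}(|B|-1)$. All determinants formed from $\Sigma$ vanish at $t$, hence identically. So the points $P_B(t_0)$, $B\in\Sigma$, lie on a line $H_0$.

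If $H_0\notin\Ac_{t_0}$, then the lines of each $B\in\Sigma$ meet $H_0$ in a single point. Thus $n(H_0)\le N-w$, which gives $w\le w(H_0)\le5$.

If $H_0\in\Ac_{t_0}$, let $k$ be its label. For $B\in\Sigma$, the set $B\cup\{k\}$ lies in a block of $L_0$. So either $k\in B$, or $|B|=2$ and $B\cup\{k\}$ is a contracted triangle. By disjointness each case occurs at most once, and $w\le4+1$.
\end{proof}

\section{Examples}

We now prove Theorem \ref{main}. Both examples go through the same four steps. We write $x,y,z$ also for the three coordinate lines.

\subsection{Arrangements with $13$ hyperplanes}

For $t\in\CC$ such that $t(t-1)(t^2-t+1)\ne0$, put
\[ (p,q,r)=(1,-t,t-1),\qquad (a_1,a_2,a_3)=(p/q,\;q/r,\;r/p). \]
Then $p+q+r=0$ and $a_1a_2a_3=1$, and the numbers $a_1,a_2,a_3,-1$ are distinct. Let $\Ac_t$ consist of $x,y,z$, the line $\ell\colon x+y+z=0$, and
\[ X_i\colon x=a_iy,\qquad Y_i\colon y=a_iz,\qquad Z_i\colon z=a_ix\qquad(i=1,2,3). \]
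After clearing denominators, these equations have coefficients in $\ZZ[t]$. Let $L$ have the blocks
\begin{gather*}
\{x,y,X_1,X_2,X_3\},\quad\{y,z,Y_1,Y_2,Y_3\},\quad\{z,x,Z_1,Z_2,Z_3\},\\
\{X_i,Y_j,Z_k,\ell\}\quad\text{for the even permutations }(i,j,k)\text{ of }(1,2,3),\\
\{X_i,Y_j,Z_k\}\quad\text{for the odd permutations},
\end{gather*}
and the remaining $78-30-18-9=21$ pairs. Every block is concurrent, because $a_1a_2a_3=1$ and the even permutations give the points $(p:q:r)$, $(q:r:p)$, $(r:p:q)$ of $\ell$. Each label lies in six blocks, and
\[ b(L)=12+9+6+21-12=36. \]

\step{Freeness}
The elements of $M(\Ac_t)$ are the derivations $\delta=x^4g\,\partial_x+y^4h\,\partial_y$ for which $y\delta(x)-x\delta(y)=xy(x^3g-y^3h)$ is divisible by
\[ F=(x+y)(x-a_1y)(x-a_2y)(x-a_3y). \]
Let $\delta\ne0$ be homogeneous of degree at most $5$. Then $g,h$ have degree at most one, so $x^3g-y^3h$ is a nonzero multiple of $F$ of degree at most $4$. Hence $\delta$ has degree $5$, and $F$ has no term $x^2y^2$. The coefficient of this term is
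\[ a_1a_2+a_2a_3+a_3a_1-a_1-a_2-a_3=(1-a_1)(1-a_2)(1-a_3). \]
Thus $d_1\ge5$ always, and $d_1=d_2=6$ if no $a_i$ equals $1$, that is, if $t$ lies in
\[ T=\CC\setminus\bigl\{0,\,1,\,\tfrac{1\pm\sqrt{-3}}2,\,-1,\,\tfrac12,\,2\bigr\}. \]
For $t\in T$, Lemma \ref{squeeze} shows that $\Ac_t$ realizes $L$ and is free with exponents $\ms{1,6,6}$.

\step{The degenerate member}
For $t=-1$ we have $a_1=1$, so $X_1,Y_1,Z_1$ meet at $(1:1:1)$. Contracting this triangle gives $L_0$ with $b(L_0)=35$. Since $d_1\ge5$ and $d_1+d_2=12$, Lemma \ref{squeeze} shows that $\Ac_{-1}$ realizes $L_0$ and is free with exponents $\ms{1,5,7}$.

\step{Non recursive freeness}
By Lemma \ref{fifteen}, at most two lines outside $\Ac_{-1}$ have weight greater than $5$. The cyclic permutation of the coordinates preserves $\Ac_{-1}$ and has order three, so it fixes each such line. Such a line is also real, since it joins two intersection points of a real arrangement. But the only real fixed line is $\ell\in\Ac_{-1}$. Hence all weights are at most $5$. By Proposition \ref{deform} and Lemma \ref{stuck}, $\Ac_t\notin\RF$ for all but finitely many $t\in T$.

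\step{The moduli space}
In any realization of $L$, the lines labelled $x,y,z$ are not concurrent, so we may take them as the coordinate lines. Then $X_i,Y_i,Z_i$ have equations $x=a_iy$, $y=b_iz$, $z=c_ix$, where $a_ib_jc_k=1$ for all permutations $(i,j,k)$. Thus $a_ib_j=a_jb_i$ and $a_ic_k=a_kc_i$, so the vectors $a,b,c$ are proportional. Rescaling the coordinates multiplies them by any three scalars with product $1$. We may therefore assume
\[ a=b=c=(p/q,\;q/r,\;r/p) \]
for some nonzero $p,q,r$. The three quadruple points $(p:q:r)$, $(q:r:p)$, $(r:p:q)$ are collinear, so their circulant determinant vanishes. This means $p+\zeta q+\zeta^2r=0$ for some $\zeta$ with $\zeta^3=1$. Replacing $(p,q,r)$ by $(p,\zeta q,\zeta^2r)$ multiplies $a,b,c$ by $\zeta^2$, which is another rescaling. So we may assume $(p,q,r)=(1,-t,t-1)$, and then $\ell$ is $x+y+z=0$. The $a_i$ are distinct, and none equals $1$ because $X_i,Y_i,Z_i$ are not concurrent. Hence the realization is $\Ac_t$ with $t\in T$.

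Thus the irreducible curve $T$ maps onto $\Vc_\CC(L)$. The map has finite fibres, since the intersection points $x/y=0,\infty,-1,-1/t$ on $z=0$ have $t$ as a cross ratio. So $\Vc_\CC(L)$ has dimension one, and Theorem \ref{main} holds for $L$.

\subsection{Arrangements with $15$ hyperplanes}

For $t^6\ne0,1$, let now $\Ac_t$ consist of the lines joining the three pairs of points
\[ (\pm t:1:0),\qquad(0:\pm t:1),\qquad(1:0:\pm t) \]
in all possible ways. These are $15$ distinct lines, given with independent signs by
\[ x,\quad y,\quad z,\quad x\pm ty\pm t^2z,\quad y\pm tz\pm t^2x,\quad z\pm tx\pm t^2y. \]
Label them by the edges of the complete graph on the six points. The blocks of $L'$ are the six stars of five edges, the six perfect matchings containing exactly one of the edges $x,y,z$, and the remaining $105-60-18=27$ pairs. The matchings are
\[ \{y,\;x+ty+\varepsilon t^2z,\;x-ty+\varepsilon t^2z\},\qquad\varepsilon=\pm1, \]
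and their cyclic images, so every block is concurrent. Each label lies in two stars and at least one matching, hence in at most seven blocks, and
\[ b(L')=24+12+27-14=49. \]
Rescaling the coordinates shows that the projective class of six points
\begin{equation}\label{six}
(\pm a:1:0),\qquad(0:\pm b:1),\qquad(1:0:\pm c)\qquad(abc\ne0)
\end{equation}
depends only on $(abc)^2$. In particular, the class of $\Ac_t$ depends only on $t^6$.

\step{Freeness}
In the definition of $M(\Ac_t)$, the forms $x,y$ have multiplicity $1$, the forms $u=x-ty$ and $v=x+ty$ have multiplicity $4$, and $y\pm t^2x$ have multiplicity $2$.

Suppose that $d_1<7$. Then $d_1<d_2$, so a nonzero element $\delta=xg\,\partial_x+yh\,\partial_y$ of degree $d_1$ is unique up to a scalar. It is thus an eigenvector of the symmetry $x\mapsto-x$, and $g,h$ are both even or both odd in $x$. If they were odd, then $\delta/x$ would be an element of $M(\Ac_t)$ of smaller degree. So they are even in $x$, and likewise in $y$. Hence $d_1$ is odd, and $\delta$ is invariant under $y\mapsto-y$, which exchanges $u$ and $v$. As $u^4$ divides $\delta(u)$, we obtain $d_1=5$ and
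\[ \delta(u)=u^4(Au+Bv),\qquad\delta(v)=v^4(Av+Bu),\qquad(A,B)\ne(0,0). \]
The form $y-t^2x$ is proportional to $u-\lambda v$, where $\lambda=(1-t^3)/(1+t^3)\ne0,\pm1$. Therefore
\[ \delta(u-\lambda v)|_{v=1}=Au^5+Bu^4-\lambda Bu-\lambda A \]
and its derivative vanish at $u=\lambda$. After division by $\lambda(\lambda^2-1)$ and by $\lambda$ respectively, this reads
\[ (\lambda^2+1)A+\lambda B=0,\qquad5\lambda^3A+(4\lambda^2-1)B=0. \]
The determinant of this system is $\lambda^2-(\lambda^2-1)^2$. It vanishes only if $(1-t^6)^2=16t^6$, that is, if $t^6=9\pm4\sqrt5$.

Thus $d_1\ge5$ always, and $d_1=d_2=7$ if $t$ lies in
\[ T'=\{t\in\CC\;:\;t^6\ne0,\;1,\;9\pm4\sqrt5\}. \]
For $t\in T'$, Lemma \ref{squeeze} shows that $\Ac_t$ realizes $L'$ and is free with exponents $\ms{1,7,7}$.

\step{The degenerate member}
Let $\tau$ be either root of $\tau^2=\tau+1$, so that $\tau^6=9\pm4\sqrt5$. The lines
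\[ x+\tau y-\tau^2z,\qquad y+\tau z-\tau^2x,\qquad z+\tau x-\tau^2y \]
meet at $(1:1:1)$. Their labels form a triangle of $L'$, because every block of size greater than two has its common point on $xyz=0$. Sign changes of the coordinates turn this triangle into four pairwise disjoint ones, all concurrent in $\Ac_\tau$. Contracting them gives $L'_0$ with $b(L'_0)=45$. Since $d_1\ge5$ and $d_1+d_2=14$, Lemma \ref{squeeze} shows that $\Ac_\tau$ realizes $L'_0$ and is free with exponents $\ms{1,5,9}$. (It is the reflection arrangement of the icosahedron.)

\step{Non recursive freeness}
By Lemma \ref{fifteen}, no line outside $\Ac_\tau$ has weight greater than $5$. By Proposition \ref{deform} and Lemma \ref{stuck}, $\Ac_t\notin\RF$ for all but finitely many $t\in T'$.

\step{The moduli space}
In any realization of $L'$, we may again take the lines labelled $x,y,z$ as the coordinate lines. Each carries two quintuple points, and none of these is a vertex of the coordinate triangle. In the chart $z=1$, four of them are $(r,0)$, $(r',0)$, $(0,s)$, $(0,s')$. The two matchings containing $z$ give two pairs of parallel lines, so $r/s=r'/s'$ and $r/s'=r'/s$. Since $r\ne r'$, this forces $r'=-r$ and $s'=-s$. By symmetry the third pair is also of this kind, so the six points have the form \eqref{six}. After rescaling, $a=b=c=t\ne0$. We have $t^6\ne1$, since for $t=1$ some of the joining lines coincide. We have $t^6\ne9\pm4\sqrt5$, since $\Ac_\tau$ has ten triple points. Hence the realization is $\Ac_t$ with $t\in T'$.

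Thus $T'$ maps onto $\Vc_\CC(L')$. The fibres are finite, since the intersection points $x/y=0,\infty,t,t^{-2}$ on $z=0$ have $t^3$ as a cross ratio. So $\Vc_\CC(L')$ has dimension one, and the proof of Theorem \ref{main} is complete. \qed

\begin{remar}
Like \cite{C}, we do not list the finitely many parameters for which $\Ac_t$ might be recursively free. By Proposition \ref{deform} they are algebraic. So in both families, every transcendental $t$ and almost every rational $t$ gives a free arrangement which is not recursively free.
\end{remar}

\begin{remar}
The lattices $L$ and $L'$ are those of \cite{C}. The $13$ hyperplanes listed there correspond, in order, to
\[ X_1,\;Y_1,\;\ell,\;Y_2,\;Z_2,\;Y_3,\;Z_3,\;X_3,\;X_2,\;Z_1,\;y,\;z,\;x. \]
Among the $15$ hyperplanes listed there, numbers $6,7,10$ are the coordinate lines, and the three pairs of stars are
\begin{gather*}
\{3,4,5,6,11\},\ \{6,12,13,14,15\};\qquad\{1,4,7,9,13\},\ \{2,3,7,8,15\};\\
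\{1,5,8,10,14\},\ \{2,9,10,11,12\}.
\end{gather*}
\end{remar}

\end{document}
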